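\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Piecewise syndeticity of product sets in measured groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund proved that if $A$ and $B$ are spherically large subsets of a free group, then $AFB$ is thick, with a high density of witnesses, for some finite set $F$. He asked whether $AB$ must be piecewise syndetic. We show that $F$ can be moved to the left at the cost of a single group element: his density bounds hold for a set of the form $FAsB$, with an asymptotically optimal bound on $|F|$ in the lower density estimate. The element $s$ cannot be removed. In rank at least two, $AB$ is piecewise syndetic if the two densities add up to at least one, and there are counterexamples for all pairs of densities with a smaller sum.

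In an arbitrary measured group, the upper density bound holds whenever $A^{-1}$ is large for a Furstenberg mean. The lower density bound holds if this mean is two-sided, and can fail otherwise. We also prove that the sumset phenomenon for all stationary means characterizes Liouville measured groups. The main tool is a description of action sets through compact extensions of the Poisson boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group. Throughout the paper, $F$ and $L$ denote \emph{finite} subsets of $G$. A set $C\subset G$ is called
\begin{itemize}
\item \textbf{thick} if it contains a translate $Lg$ of every $L$, and \textbf{left thick} if $C^{-1}$ is thick;
\item \textbf{syndetic} if $FC=G$ for some $F$;
\item \textbf{piecewise syndetic} if $FC$ is thick for some $F$.
\end{itemize}
Thus $C$ is thick precisely when all of the sets $\bigcap_{l\in L}lC$ are non-empty. We are interested in lower bounds on the densities of these sets when $C$ is a product of large sets.

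\subsection{Amenable groups}

Jin \cite{Jin} discovered that the sum of two sets of integers with positive upper Banach densities is piecewise syndetic. Beiglb\"ock, Bergelson and Fish \cite{BBF} proved this \emph{sumset phenomenon} in all countable amenable groups. Di Nasso and Lupini \cite{DL} showed that if $A$ and $B$ have Banach densities $\alpha$ and $\beta$, then $FAB$ is thick for some $F$ with $|F|\le 1/(\alpha\beta)$. Later, Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{DG} found a set $F$ for which each $\bigcap_{l\in L}lFAB$ has upper density at least that of $B$, along a prescribed F\o lner sequence. For lower densities the same holds with an arbitrarily small loss \cite{Bj,DG}.

\subsection{Spherical densities in free groups}

Let $\sigma_k$ be the uniform probability measure on the reduced words of length $k$ in the free group $\bF_r$. We write $\overline s_r(B)$ and $\underline s_r(B)$ for the upper and lower limits of $\frac1n\sum_{k<n}\sigma_k(B)$, and call $B$ \textbf{spherically large} if $\overline s_r(B)>0$.

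Bj\"orklund \cite[Theorem 1.1]{Bj} extended the two density bounds above to this setting, but with $AFB$ in place of $FAB$. Our first result returns the finite set to the left, leaving one element between the factors.

\begin{theorem}\label{spherical}
Let $A\subset\bF_r$ satisfy $\alpha=\overline s_r(A)>0$. For every $B\subset\bF_r$ there are $s\in\bF_r$ and a finite set $F$ such that
\[
\overline s_r\Big(\bigcap_{l\in L}lFAsB\Big)\ge\overline s_r(B)\quad\text{for all $L$}.
\]
Moreover, for every $0<\eps<1$ there are $s\in\bF_r$ and $F$ with $|F|\le1+\alpha^{-1}\log(1/\eps)$ such that
\[
\underline s_r\Big(\bigcap_{l\in L}lFAsB\Big)\ge\underline s_r(B)-\eps\quad\text{for all $B\subset\bF_r$ and all $L$}.
\]
\end{theorem}

It was left open in \cite{Bj} whether $AB$ itself is piecewise syndetic. The answer is negative, so $s$ is needed, and we can locate the exact threshold.

\begin{theorem}\label{threshold}
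Let $r\ge2$ and $\alpha,\beta>0$.
\begin{enumerate}
\item If $\alpha+\beta\ge1$, then $AB$ is piecewise syndetic whenever $\overline s_r(A)\ge\alpha$ and $\overline s_r(B)\ge\beta$.
\item If $\alpha+\beta<1$, then there are $A,B\subset\bF_r$ with $\underline s_r(A)\ge\alpha$ and $\underline s_r(B)\ge\beta$ such that $AB$ is not piecewise syndetic.
\end{enumerate}
\end{theorem}

The case $\alpha+\beta>1$ also follows from \cite[Lemma 3.2]{Bj}. Part (2) disproves the statement of \cite[Theorem 1.1]{BF}, in whose proof a gap was reported in \cite[Remark 1.6]{Bj}.

\subsection{Stationary densities}

A \textbf{measured group} $(G,p)$ is a countable group with a probability measure whose support generates it as a semigroup. A function $f\in\ell^\infty(G)$ is \textbf{harmonic} if $f(g)=\sum_tp(t)f(gt)$ for all $g$, and $(G,p)$ is \textbf{Liouville} if all such functions are constant. We regard means on $G$ as finitely additive measures, and use three weak*-compact convex sets of them.
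\begin{itemize}
\item $\cL_p$ consists of the \textbf{stationary means}, those $\eta$ for which $\sum_tp(t)\int f(tg)\,d\eta(g)=\eta(f)$ for all $f\in\ell^\infty(G)$.
\item $\cF_p$ consists of the \textbf{Furstenberg means}, those $\eta\in\cL_p$ for which $\eta(f)=f(e)$ for all harmonic $f$.
\item $\cT_p$ consists of the \textbf{two-sided} Furstenberg means, those $\eta\in\cF_p$ for which also $\sum_tp(t)\int f(gt)\,d\eta(g)=\eta(f)$ for all $f\in\ell^\infty(G)$.
\end{itemize}
The first two classes come from \cite{FG} and \cite{BF,Bj}. Given a set $\cC$ of means, $B$ is \textbf{$\cC$-large} if $\lambda(B)>0$ for some $\lambda\in\cC$, and we put $d^{\cC}_*(B)=\inf_{\lambda\in\cC}\lambda(B)$.

Every cluster point of the sequence
\[
p_n=\frac1n\sum_{k=0}^{n-1}p^{*k}
\]
lies in $\cT_p$. In $\bF_r$, the relations
\[
\sigma_1*\sigma_k=\sigma_k*\sigma_1=\tfrac1{2r}\sigma_{k-1}+\big(1-\tfrac1{2r}\big)\sigma_{k+1},\qquad k\ge1,
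\]
show that the set $\cS_r$ of cluster points of $\frac1n\sum_{k<n}\sigma_k$ is contained in $\cT_{\sigma_1}$.

\subsection{Product set phenomena}

From now on, $(G,p)$ is an arbitrary measured group. The following is our main result. Under the same hypotheses, \cite[Theorem 1.12]{Bj} gives the corresponding bound for $A^{-1}FB$.

\begin{theorem}\label{main}
Let $A\subset G$ be $\cF_p$-large. For every $\lambda\in\cL_p$ and $B\subset G$ there are $s\in G$ and a finite set $F$ such that
\[
\lambda\Big(\bigcap_{l\in L}lFA^{-1}sB\Big)\ge\lambda(B)\quad\text{for all $L$}.
\]
\end{theorem}

The bound even holds for $FA^{-1}sB\cap A^{-1}FB$; see Remark \ref{both}. Since piecewise syndeticity is partition regular, \cite{Bj} already implies that some $A^{-1}sB$ is piecewise syndetic when $\lambda(B)>0$. That argument, however, gives no lower bound for the given mean $\lambda$.

For two-sided means, $s$ and $F$ can be chosen in advance.

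\begin{theorem}\label{uniform}
Let $\eta\in\cT_p$ and $\eta(A)=\alpha>0$. Let $n\ge1$ and $\eps>(1-\alpha)^n$. Then there are $s\in G$ and $F$ with $|F|\le n$ such that
\[
\lambda\Big(\bigcap_{l\in L}lFA^{-1}sB\Big)\ge\lambda(B)-\eps
\]
for all $\lambda\in\cL_p$, all $B\subset G$ and all $L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{spherical} assuming Theorems \ref{main} and \ref{uniform}]
The upper and lower spherical densities are the maximum and the minimum over $\cS_r\subset\cT_{\sigma_1}$, and $\overline s_r(A^{-1})=\alpha$. Apply both theorems to $A^{-1}$. In the first take $\lambda\in\cS_r$ with $\lambda(B)=\overline s_r(B)$, and in the second take $n=1+\lfloor\alpha^{-1}\log(1/\eps)\rfloor$.
\end{proof}

\begin{remark}
Shkredov \cite{Sh} proved the analogous logarithmic bound for sumsets in finite abelian groups. The familiar random example (see \cite{BJR,Sh}) shows that the size of $F$ in Theorem \ref{uniform} is asymptotically optimal for each $0<\alpha<1$. Map $\bF_r$ onto $\bZ/N\bZ$, let $B$ be the kernel and let $\eps=1/(2N)$. Let $A^{-1}$ be the preimage of a random set $A_0$ containing each residue independently with probability $\alpha$. The conclusion forces $|F|$ translates of $A_0$ to cover $\bZ/N\bZ$. For a fixed set $F_0$ of $n$ residues, at least $N/n^2$ of the sets $x-F_0$ are pairwise disjoint. So $F_0+A_0$ covers with probability at most $\exp(-(1-\alpha)^nN/n^2)$. Summing over $F_0$ shows that $|F|\ge(1-o(1))\log\eps/\log(1-\alpha)$ with probability tending to one.
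\end{remark}

The next theorem gives a condition under which no translate is needed for piecewise syndeticity.

\begin{theorem}\label{overlap}
If $\int_A\lambda(g^{-1}B)\,d\eta(g)>0$ for some $\eta\in\cF_p$ and $\lambda\in\cL_p$, then $A^{-1}B$ is piecewise syndetic.
\end{theorem}

The classes of means in Theorems \ref{main} and \ref{uniform} cannot be replaced by the larger ones in the chain $\cT_p\subset\cF_p\subset\cL_p$. Recall that thick sets are $\cL_p$-large. The following theorem confirms the expectation expressed in \cite[Remark 1.8]{Bj}.

\begin{theorem}\label{liouville}
If $(G,p)$ is Liouville, then $A^{-1}B$ is piecewise syndetic for all $\cL_p$-large $A$ and $B$. If not, then for every $\eps>0$ there are a thick set $A$ and a left thick set $B$ with $\lim_np_n(B)>1-\eps$ such that $A^{-1}FB$ is not piecewise syndetic for any finite $F$.
\end{theorem}

\begin{theorem}\label{nolower}
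In $(G,p)=(\bF_3,\sigma_1)$ there are an $\cF_p$-large set $A$, a set $B$ and a weak*-closed set $\cC\subset\cL_p$ such that $d_*^{\cC}(B)\ge1/4$, while
\[
\inf_L\,d_*^{\cC}\Big(\bigcap_{l\in L}lFA^{-1}sB\Big)=0\quad\text{for all $s\in G$ and all $F$}.
\]
\end{theorem}

We do not know whether every non-Liouville measured group contains two $\cF_p$-large sets $A,B$ for which $A^{-1}B$ is not piecewise syndetic.

\subsection{Action set phenomena}

A \textbf{$(G,p)$-space} is a standard probability space $(Y,\nu)$ with a Borel action of $G$ for which $\nu$ is stationary, that is, $\sum_tp(t)\,t\nu=\nu$. For $A\subset G$ and $B\subset Y$ we put $AB=\bigcup_{g\in A}gB$.

\begin{theorem}\label{mainact}
Let $A$ be $\cF_p$-large. For every $(G,p)$-space $(Y,\nu)$ and Borel set $B\subset Y$ there are $s\in G$ and a finite set $F$ such that
\[
\nu\Big(\bigcap_{g\in G}gFA^{-1}sB\Big)\ge\nu(B).
\]
\end{theorem}

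\begin{theorem}\label{uniformact}
Under the hypotheses of Theorem \ref{uniform}, there are $s\in G$ and $F$ with $|F|\le n$ such that
\[
\nu\Big(\bigcap_{g\in G}gFA^{-1}sB\Big)\ge\nu(B)-\eps
\]
for every $(G,p)$-space $(Y,\nu)$ and every Borel set $B\subset Y$.
\end{theorem}

The passage to action sets and the use of ergodic decomposition follow \cite{Bj}. There, $A$ is enlarged by left translates, which is why $F$ ends up between the factors. For Theorem \ref{uniformact} we use right translates instead, after localizing the mean. A general Furstenberg mean has no right stationarity, so for Theorem \ref{mainact} we reduce to a compact group extension of the Poisson boundary. This is a relative version of the reduction to Bohr sets in \cite{BFW,BBF,BF}, and it uses ideas of Furstenberg \cite{Fu77} and Zimmer \cite{Zi}. The element $s$ is then found by an extremal argument for the ranges of the cocycle.

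\section{Proofs of Theorem \ref{main} and Theorem \ref{uniform}}\label{sec:beb}

If $G$ acts on $Y$, $V\subset Y$ and $y\in Y$, we write $V_y=\{g\in G:gy\in V\}$. The map $V\mapsto V_y$ commutes with unions, intersections and left translations.

Given $B\subset G$, let $Y$ be the orbit closure of $y_o=B$ in $2^G$ under the action $g\cdot C=Cg^{-1}$. The clopen set $\tilde B=\{C\in Y:e\in C\}$ satisfies $\tilde B_{y_o}=B$. A mean $\lambda\in\cL_p$ defines a stationary measure $\nu$ on $Y$ by $\nu(\psi)=\int\psi(gy_o)\,d\lambda(g)$ for $\psi\in C(Y)$. We have $\lambda(V_{y_o})=\nu(V)$ for clopen $V$, and hence $\lambda(V_{y_o})\ge\nu(V)$ for open $V$. Thus $\lambda(B)=\nu(\tilde B)$ and
\[
\lambda\Big(\bigcap_{l\in L}lFA^{-1}sB\Big)\ge\nu\Big(\bigcap_{l\in L}lFA^{-1}s\tilde B\Big).
\]
So Theorems \ref{main} and \ref{uniform} follow from Theorems \ref{mainact} and \ref{uniformact}. \qed

\section{Furstenberg means and the Poisson boundary}

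\subsection{Standard facts}

The action on a $(G,p)$-space $(Y,\nu)$ is non-singular with bounded derivatives, because $p^{*n}(g)\,g\nu\le\nu$. The operator $M\psi=\sum_tp(t)\,\psi\circ t$ is a contraction of the real Hilbert space $L^2(\nu)$, and
\begin{equation}\label{energy}
\sum_tp(t)\|\psi\circ t-\psi\|^2=2\|\psi\|^2-2\langle M\psi,\psi\rangle.
\end{equation}
Hence a bounded function $\psi$ is $G$-invariant if $M\psi=\psi$, and also if $\psi\nu$ is stationary. In particular, a stationary measure with bounded density with respect to an ergodic stationary measure is a multiple of it. Every stationary measure is an integral of ergodic ones \cite[Section 2]{BS}. If $\nu$ is ergodic and $V\subset Y$ is Borel, the pointwise ergodic theorem for $M$ \cite{Kr} gives
\begin{equation}\label{pointwise}
\lim_np_n(V_y)=\nu(V)\quad\text{for almost every $y$}.
\end{equation}

Let $(Z,m)$ be the Poisson boundary of $(G,p)$, and put $P\phi(g)=\int\phi(gz)\,dm(z)$. It is an ergodic $(G,p)$-space with the following properties; see \cite{Fu71,FG} and \cite[Section 2]{BS}.
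\begin{itemize}
\item[(P1)] $P$ is an isometry of $L^\infty(Z)$ onto the bounded harmonic functions. In particular, $\sup_gm(g^{-1}E)=1$ for every non-null $E\subset Z$.
\item[(P2)] $\sum_tp^{*n}(t)P\phi(t)^2\to m(\phi^2)$ for every $\phi\in L^\infty(Z)$.
\item[(P3)] Every $(G,p)$-space is a factor of a $(G,p)$-space \textbf{over $Z$}, that is, one with a factor map onto $(Z,m)$. For a space over $Z$, the disintegration $\nu=\int\nu_z\,dm(z)$ satisfies $g\nu_z=\nu_{gz}$.
\end{itemize}

\subsection{The boundary map of a Furstenberg mean}

We identify $\ell^\infty(G)$ with $C(\beta G)$, subsets of $G$ with clopen subsets of the Stone--\v Cech compactification $\beta G$, and means with Radon probability measures on $\beta G$. The last assertion below is essentially \cite[Lemma 5.3]{Bj}.

\begin{lemma}\label{boundary}
Let $\eta\in\cF_p$. For every $\phi\in L^\infty(Z)$,
\begin{equation}\label{variance}
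\int_G\int_Z|\phi(gz)-P\phi(g)|^2\,dm(z)\,d\eta(g)=0.
\end{equation}
There is an almost everywhere equivariant map $\pi:(\beta G,\eta)\to(Z,m)$ with $\pi_*\eta=m$ such that $P\phi=\phi\circ\pi$ almost everywhere, for each $\phi$. If $\eta$ is extreme in $\cF_p$, then it is ergodic for the left action on $\beta G$.
\end{lemma}

\begin{proof}
The left side of \eqref{variance} equals $m(\phi^2)-\eta((P\phi)^2)$. Each function $g\mapsto P\phi(tg)$ is harmonic, so stationarity and the Cauchy--Schwarz inequality give
\[
\eta((P\phi)^2)=\sum_tp^{*n}(t)\int P\phi(tg)^2\,d\eta(g)\ge\sum_tp^{*n}(t)P\phi(t)^2.
\]
Now (P2) proves \eqref{variance}. Thus $P(\phi^2)=(P\phi)^2$ almost everywhere, and $P:L^\infty(m)\to L^\infty(\eta)$ is an equivariant algebra homomorphism preserving integrals. As $Z$ is standard, it is induced by a map $\pi$.

If $I\subset\beta G$ is invariant, then $\pi_*(\eta|_I)$ is stationary and at most $m$, so it equals $\eta(I)m$. If $0<\eta(I)<1$, the normalized restrictions of $\eta$ to $I$ and $I^c$ therefore lie in $\cF_p$, and $\eta$ is not extreme.
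\end{proof}

\subsection{Weighted averages}

Let $\eta$ be a mean and $(Y,\nu)$ a $(G,p)$-space. For $f\in\ell^\infty(G)$ and $\psi\in L^\infty(Y)$, define $Q_f\psi\in L^\infty(Y)$ by
\[
\int_Y(Q_f\psi)\,\xi\,d\nu=\int_Gf(g)\int_Y\psi(gy)\xi(y)\,d\nu(y)\,d\eta(g),\qquad\xi\in L^1(Y).
\]
This is positive and bilinear in $(f,\psi)$, and $\|Q_f\psi\|_\infty\le\eta(|f|)\|\psi\|_\infty$. It therefore extends by continuity to $f\in L^1(\beta G,\eta)$. We write $Q_A$ when $f=\chi_A$. Taking for $\xi$ the indicator of $Y\setminus A^{-1}B$ shows that
\begin{equation}\label{support}
\{Q_A\chi_B>0\}\subset A^{-1}B\quad\text{modulo null sets}.
\end{equation}

\section{Proof of Theorem \ref{uniformact}}\label{sec:two}

Fix $0<\gamma<1$ with $(1-\alpha)^n+2\gamma<\eps$. Since $\eta$ is two-sided, $Rf(x)=\sum_tp(t)f(xt)$ defines a contraction of $L^2(\beta G,\eta)$. By the analogue of \eqref{energy}, its fixed vectors are the functions invariant under all right translations. These include the harmonic functions, and hence the functions $\phi\circ\pi$. Let $\bE$ denote conditional expectation onto the right-invariant functions.

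\subsection{Step I: Localizing the mean}

The right-invariant set $I=\{\bE\chi_A\ge\alpha\}$ is non-null. Write $\pi_*(\eta|_I)=wm$, and choose $c>0$ so that $E=\{w>c\}$ is non-null. By (P1) there is $s\in G$ with $m(s^{-1}E)>1-\gamma$. Let $\tau$ be the normalized restriction of $sm$ to $E$, and put
\[
u=\chi_I\cdot\Big(\frac{d\tau}{d(wm)}\circ\pi\Big),\qquad\eta'=u\eta.
\]
The function $u$ is bounded and right-invariant. Hence $\eta'$ is a mean with $\eta'(Rf)=\eta'(f)$ for all $f$, and $\eta'(P\phi)=\tau(\phi)$ for all $\phi$.

\subsection{Step II: Right translates of $A$}

For every $D\subset G$, the mean ergodic theorem for $R$ gives
\[
\lim_N\sum_tp_N(t)\,\eta'(D\setminus At^{-1})=\int_D(1-\bE\chi_A)\,d\eta'\le(1-\alpha)\eta'(D).
\]
We can thus choose $t_1,\dots,t_n$ one at a time so that the set $A'=\bigcup_iAt_i^{-1}$ satisfies $\eta'(G\setminus A')<(1-\alpha)^n+\gamma$. Put $F=\{t_1,\dots,t_n\}$, so that $(A')^{-1}=FA^{-1}$.

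\subsection{Step III: Expansion}

Suppose first that $(Y,\nu)$ is ergodic and $\nu(B)\ge\eps$. Form the operators $Q_f$ with the mean $\eta'$, and let $q=Q_G\chi_{sB}$. The right stationarity of $\eta'$ gives $Mq=q$, so $q$ is constant. By (P1) we can write $\nu(g^{-1}B)=P\phi(g)$ with $0\le\phi\le1$. Then
\[
q=\int_GP\phi(s^{-1}g)\,d\eta'(g)=\int_Z\phi(s^{-1}z)\,d\tau(z)\ge\int_{s^{-1}E}\phi\,dm\ge\eps-\gamma.
\]
Therefore $Q_{A'}\chi_{sB}\ge q-\eta'(G\setminus A')>0$ almost everywhere. By \eqref{support}, the set $FA^{-1}sB$ is conull, and so is the intersection of its translates.

For general $\nu$, the ergodic components which give $B$ measure at least $\eps$ have total weight at least $\nu(B)-\eps$. This proves the theorem. \qed

\section{Proofs of Theorem \ref{mainact} and Theorem \ref{overlap}}

\subsection{Step I: Reduction to a compact extension}

Let $K$ be a compact metrizable group, with Haar probability measure $m_K$ and a bi-invariant metric. Let $\rho:G\times Z\to K$ be a measurable cocycle, so that $\rho(gh,z)=\rho(g,hz)\rho(h,z)$. The \textbf{skew product} $W=Z\times_\rho K$ is the $(G,p)$-space $Z\times K$ with measure $m_W=m\otimes m_K$ and action $g(z,k)=(gz,\rho(g,z)k)$. Right translations by $K$ commute with this action. For $a,b\in L^\infty(W)$ we define a continuous function on $K$ by
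\[
(a\star b)(u)=\int_Wa(z,k)\,b(z,ku)\,dm_W(z,k).
\]
The following proposition is proved in Section \ref{sec:model}.

\begin{proposition}\label{model}
Let $\eta$ be an extreme point of $\cF_p$ and let $A\subset G$. There are an ergodic skew product $W=Z\times_\rho K$ and a Borel function $a:W\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] $\int_Wa(z,k)\phi(z)\,dm_W=\int_AP\phi\,d\eta$ for all $\phi\in L^\infty(Z)$.
\item[(ii)] Let $Y$ be an ergodic $(G,p)$-space with a factor map onto $W$, let $B\subset Y$ be Borel, and let $b=\bE(\chi_B\mid W)$. Then $A^{-1}B$ contains the preimage of $Z\times\{a\star b>0\}$, modulo null sets.
\item[(iii)] Let $E,C_1,\dots,C_n\subset Z$ be non-null, $k\in K$ and $\gamma>0$. Then there is $h\in G$ such that each $C_i$ has a non-null subset on which $hz\in E$ and $\dist(\rho(h,z),k)<\gamma$.
\end{itemize}
\end{proposition}

\subsection{Step II: A covering lemma}

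If $Z$ is a point, finitely many $G$-translates of any non-empty open subset of $K$ cover $W$. For general $Z$ we have to choose the open set with care, and we take it around a range of the cocycle which is as large as possible.

\begin{lemma}\label{cover}
Suppose that $\rho$ satisfies {\rm(iii)}, and let $\delta>0$. There are non-empty finite sets $D\subset K$ and $F\subset G$ with the following properties.
\begin{itemize}
\item[(a)] If $O$ is the open $2\delta$-neighbourhood of $D$, then $F(Z\times Ou)$ is conull in $W$ for every $u\in K$.
\item[(b)] For all non-null $E_1,E_2\subset Z$ and $k_0\in K$, there is $s\in G$ such that the sets
\[
Z_d=\{z\in E_2\cap s^{-1}E_1:\dist(\rho(s,z),k_0d)<\delta\},\qquad d\in D,
\]
are all non-null.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_g$ be the essential range of $\rho(g,\cdot)$. Consider pairs $(g,D)$ where $D\subset K_g$ has all mutual distances greater than $\delta$. As $K$ is compact, we can fix such a pair with $|D|$ maximal. Choose $0<\gamma<\delta/3$ so that the mutual distances in $D$ exceed $\delta+4\gamma$. The sets $C_d=\{z:\dist(\rho(g,z),d)<\gamma\}$, $d\in D$, are non-null.

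(a) Let $k\in K$. By (iii) there is $h$ such that $\rho(h,z)$ is within $\gamma$ of $k$ on a non-null part of each $C_d$. Put $f=gh^{-1}$. Since
\[
\rho(f,hz)=\rho(g,z)\rho(h,z)^{-1},
\]
the set $K_f$ contains a point within $2\gamma$ of $dk^{-1}$ for each $d\in D$. These $|D|$ points have mutual distances greater than $\delta$. By maximality, \emph{every} point of $K_f$ is at distance at most $\delta$ from one of them. Hence $\rho(f,z)k'\in O$ for almost every $z$ and all $k'$ within $\gamma$ of $k$.

Cover $K$ by finitely many balls of radius $\gamma$, and let $F$ consist of the inverses of the corresponding elements $f$. Then $F(Z\times O)$ is conull, and right translation by $u$ gives (a).

(b) By (iii) there are $h_2$ and non-null sets $C_d'\subset C_d$ on which $h_2z\in E_2$ and $\rho(h_2,z)$ is within $\gamma$ of $e$. By (iii) applied to the sets $gC'_d$, there are $h_1$ and non-null sets $C''_d\subset C'_d$ on which $h_1gz\in E_1$ and $\rho(h_1,gz)$ is within $\gamma$ of $k_0$. Put $s=h_1gh_2^{-1}$. For $z\in C''_d$, the element
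\[
\rho(s,h_2z)=\rho(h_1,gz)\,\rho(g,z)\,\rho(h_2,z)^{-1}
\]
is within $3\gamma<\delta$ of $k_0d$. Thus $h_2C''_d\subset Z_d$.
\end{proof}

\subsection{Step III: Ergodic decomposition}\label{sec:dec}

Let $\eta$ be extreme in $\cF_p$ with $\eta(A)>0$, and take $W$ and $a$ from Proposition \ref{model}. Let $(Y,\nu)$ be a $(G,p)$-space and $B\subset Y$ a Borel set. We replace $Y$ by an extension over $Z$, then by the skew product of that extension with $K$ defined by $\rho$, and we replace $B$ by its preimage. This does not change the measures of action sets, and now $W$ is a factor of $Y$.

Let $\nu=\int_\Omega\nu^\omega\,d\bP(\omega)$ be the ergodic decomposition. The restriction of $\nu$ to any invariant set projects to a multiple of $m_W$, since $W$ is ergodic. So almost every $\nu^\omega$ projects to $m_W$. Let $b_\omega$ be the conditional expectation of $\chi_B$ on $W$ under $\nu^\omega$, chosen jointly measurable. By (P3), the conditional expectation of $\chi_{sB}$ is $b_\omega\circ s^{-1}$. Put
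\[
A^z=\{k:a(z,k)>0\},\qquad B^z_\omega=\{k:b_\omega(z,k)>0\},
\]
and let $Z_A$ and $Z_\omega$ be the sets of $z$ for which $A^z$ and $B^z_\omega$, respectively, are non-null. By (i), $m(Z_A)>0$. Since $b_\omega\le\chi_{Z_\omega\times K}$, we have
\begin{equation}\label{shadow}
\int_\Omega m(Z_\omega)\,d\bP(\omega)\ge\nu(B).
\end{equation}

\subsection{Proof of Theorem \ref{mainact}}

By the Krein--Milman theorem, $\eta(A)>0$ for some extreme $\eta\in\cF_p$, so Step III applies. It suffices to find $s$ and $F$ such that $\nu^\omega(FA^{-1}sB)=1$ for a set of $\omega$ of measure at least $\nu(B)$.

\medskip
\noindent\emph{Case 1: equality holds in \eqref{shadow}.} Then $b_\omega=\chi_{Z_\omega\times K}$. So $a\star(b_\omega\circ s^{-1})$ is a constant, which is positive if $m(Z_\omega\cap s^{-1}Z_A)>0$. For such $\omega$ we have $\nu^\omega(A^{-1}sB)=1$ by (ii). The set $E=\{z:\bP(z\in Z_\omega)\ge\nu(B)\}$ is non-null. As $Z$ is ergodic, we can choose $s$ so that $C=E\cap s^{-1}Z_A$ is non-null. Then
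\[
\bP\big(m(Z_\omega\cap C)>0\big)\ge\frac1{m(C)}\int_\Omega m(Z_\omega\cap C)\,d\bP(\omega)\ge\nu(B),
\]
and we can take $F=\{e\}$.

\medskip
\noindent\emph{Case 2: the integral in \eqref{shadow} exceeds $\nu(B)+\gamma$ for some $\gamma>0$.} Let $N$ be an open ball around $e$ in $K$; it is invariant under conjugation. Call $k$ an \emph{$N$-point} of a Borel set $S\subset K$ if $m_K(S\cap kN)>\frac34m_K(N)$. The $N$-points of $S$ form an open set. If $S$ is non-null, this set is non-empty for all sufficiently small $N$, because $m_K(S\cap kN)/m_K(N)$ converges to $\chi_S(k)$ in $L^1(K)$ as $N$ shrinks.

Fix a dense sequence $(k_j)_{j\ge1}$ in $K$. Let $j(\omega,z)$ be the least $j$ for which $k_j$ is an $N$-point of $B_\omega^z$, or $\infty$ if there is none. We fix $N$ so small that
\begin{itemize}
\item $(\bP\otimes m)(j<\infty)>\nu(B)+\gamma$, and
\item some $k_0\in K$ is an $N$-point of $A^z$ for all $z$ in a non-null set $E_1$.
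\end{itemize}
Choose $\delta>0$ so that $m_K(vN\setminus N)<\frac14m_K(N)$ whenever $\dist(v,e)<3\delta$. Let $D$, $F$ and $O$ be given by Lemma \ref{cover}.

The set of $z$ with $\bP(j(\cdot,z)<\infty)>\nu(B)+\gamma$ is non-null. Since the measure algebra of $\Omega$ is separable, it has a non-null subset $E_2$ such that
\[
\bP\big(j(\cdot,z)\ne j(\cdot,z')\big)<\gamma/|D|\quad\text{for all $z,z'\in E_2$}.
\]
Fix $z_0\in E_2$, and take $s$ and $Z_d$ from Lemma \ref{cover}(b). Call $\omega$ \emph{good} if $j(\omega,z_0)<\infty$ and, for each $d\in D$, we have $j(\omega,z)=j(\omega,z_0)$ for a non-null set of $z\in Z_d$. By Fubini's theorem, each $d$ excludes a set of $\omega$ of measure at most $\gamma/|D|$. So the good $\omega$ have measure greater than $\nu(B)$.

Let $\omega$ be good and put $k_\omega=k_{j(\omega,z_0)}$. We claim that
\begin{equation}\label{positive}
a\star(b_\omega\circ s^{-1})>0\quad\text{on $Ok_\omega$}.
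\end{equation}
Let $u\in Ok_\omega$, and choose $d\in D$ with $\dist(u,dk_\omega)<2\delta$. Let $z\in Z_d$ satisfy $j(\omega,z)=j(\omega,z_0)$. Then $\rho(s,z)k_\omega u^{-1}$ is an $N$-point of
\[
S=\rho(s,z)B^z_\omega u^{-1}=\{k:(b_\omega\circ s^{-1})(sz,ku)>0\},
\]
and it lies within $3\delta$ of $k_0$. Hence $S$ fills more than half of $k_0N$. Since $sz\in E_1$, the set $A^{sz}$ fills more than three quarters of $k_0N$. Thus $m_K(A^{sz}\cap S)>0$. This holds for a non-null set of points $sz$, which proves \eqref{positive}.

By (ii), the set $A^{-1}sB$ contains $\nu^\omega$-almost all of the preimage of $Z\times Ok_\omega$. Lemma \ref{cover}(a) now gives $\nu^\omega(FA^{-1}sB)=1$. \qed

\begin{remark}\label{both}
After enlarging $F$, the same bound holds for $FA^{-1}sB\cap A^{-1}FB$. In Case 1, take $F=\{e,s\}$. In Case 2, each good $\omega$ has $\nu^\omega(B)>0$, so $\eta(A)+\nu^\omega(FB)>1$ for all large $F$. By \cite[Lemma 3.2]{Bj}, this inequality implies $\nu^\omega(A^{-1}FB)=1$. Since the good set has measure strictly greater than $\nu(B)$, a single finite $F$ suffices.
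\end{remark}

\subsection{Proof of Theorem \ref{overlap}}

The integral in the hypothesis is affine and continuous in $\eta$, so we may assume that $\eta$ is extreme. Apply Step III to the space $(Y,\nu)$ and the set $\tilde B$ constructed in Section \ref{sec:beb}. By (P3) we have $\lambda(g^{-1}B)=P\phi(g)$, where $\phi(z)=\iint b_\omega(z,k)\,dm_K(k)\,d\bP(\omega)$. By (i),
\[
\int_\Omega\int_Ka\star b_\omega\,dm_K\,d\bP(\omega)=\int_AP\phi\,d\eta>0.
\]
Fix a typical $\omega$ for which the open set $O=\{a\star b_\omega>0\}$ is non-empty, and write $K=Ou_1\cup\dots\cup Ou_n$. For every $w\in W$, the sets $(Z\times O)_{wu_i^{-1}}$ cover $G$. In any finite cover of a group, one of the sets is piecewise syndetic \cite[Chapter 4]{HS}. Hence $(Z\times O)_w$ is piecewise syndetic for a non-null set of $w$.

By (ii), there are therefore $F$ and a point $y$ in the orbit closure of $y_o$ such that $FA^{-1}\tilde B_y$ is thick. So each open set $\bigcap_{l\in L}lFA^{-1}\tilde B$ is non-empty, and thus meets the orbit of $y_o$. This means that $FA^{-1}B$ is thick. \qed

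\section{Proof of Proposition \ref{model}}\label{sec:model}

Let $(X,\mu)$ be the standard factor of $(\beta G,\eta)$ generated by $\pi$ and the left translates of $A$. It is a $(G,p)$-space over $Z$, and $\chi_A\in L^\infty(X)$. For another $(G,p)$-space $(Y,\nu)$ over $Z$, let $X\times_ZY$ denote $X\times Y$ with the measure $\int\mu_z\otimes\nu_z\,dm(z)$. This measure is stationary by (P3).

\subsection{Invariant functions on relative products}

The next lemma is the argument of Furstenberg and Zimmer \cite{Fu77,Zi}. We include it because $m$ is not invariant.

\begin{lemma}\label{FZ}
There is an ergodic skew product $W=Z\times_\rho K$ with the following property. If $Y$ is an ergodic $(G,p)$-space with a factor map onto $W$, then every bounded invariant function on $X\times_ZY$ is measurable with respect to $X\times_ZW$.
\end{lemma}

\begin{proof}
The group $G$ acts isometrically on the bundle of real Hilbert spaces $L^2(\mu_z)$. Choose a maximal family of mutually orthogonal non-zero invariant measurable subbundles $V_j$ of finite rank. The family is countable, and each rank $n_j$ is constant since $Z$ is ergodic. Orthonormal frames $e_j:X\to\bR^{n_j}$ satisfy $e_j(gx)=\rho_j(g,z)e_j(x)$ for $x$ over $z$. Here $\rho=(\rho_j)$ is a cocycle with values in the compact group $U=\prod_jO(n_j)$.

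After a change of frames, $\rho$ takes values in a closed subgroup $K$ for which $W=Z\times_\rho K$ is ergodic. This is the Mackey--Zimmer theorem, whose proof uses only the measure class of $m$. Indeed, right translations make $U$ act ergodically, hence transitively, on the space of ergodic components of $Z\times_\rho U$. This space is thus of the form $K\backslash U$, and the component map has the form $(z,u)\mapsto K\iota(z)u$. The required cocycle is $\iota(gz)\rho(g,z)\iota(z)^{-1}$.

Let $y\mapsto(z(y),k(y))$ be the factor map $Y\to W$, and let $h$ be bounded and invariant on $X\times_ZY$. Let $T_z:L^2(\nu_z)\to L^2(\mu_z)$ be the integral operator with kernel $h$, followed by the projection onto $(\bigoplus_jV_{j,z})^\perp$. These operators are compact and equivariant. They vanish, since otherwise the top eigenspaces of $T_zT_z^*$ would contradict maximality. Hence
\[
h(x,y)=\sum_j\langle e_j(x),v_j(y)\rangle,\qquad v_j(y)=\int h(x,y)e_j(x)\,d\mu_{z(y)}(x).
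\]
Invariance of $h$ gives $v_j(gy)=\rho_j(g,z(y))v_j(y)$. So $k(y)_j^{-1}v_j(y)$ is invariant, hence constant, and $v_j$ is a function on $W$.
\end{proof}

\begin{lemma}\label{char}
For such $Y$ and every $\psi\in L^\infty(Y)$, we have $Q_A\psi=Q_A\bE(\psi\mid W)$.
\end{lemma}

\begin{proof}
Put $\phi(z)=\nu_z(\psi)$. By (P3), $\nu(\psi\circ g)=P\phi(g)$. So Lemma \ref{boundary} gives
\[
\int_YQ_f\psi\,d\nu=\int f\cdot(\phi\circ\pi)\,d\eta,
\]
first for continuous $f$ and then for all $f\in L^1(\eta)$. For $f\in L^\infty(X)$, the right side is the integral of $f\otimes\psi$ over $X\times_ZY$.

Fix a Borel set $C\subset Y$. The positive bilinear form $\int_CQ_f\psi\,d\nu$ defines an additive function on rectangles in $X\times Y$, which is dominated by the measure of $X\times_ZY$. Hence there is $0\le h\le1$ such that
\[
\int_CQ_f\psi\,d\nu=\int_{X\times_ZY}f(x)\psi(y)h(x,y)
\]
for all bounded $f$ and $\psi$. Since $\eta\in\cL_p$, we have $\sum_tp(t)Q_{f\circ t}(\psi\circ t)=Q_f\psi$. So the measure with density $h$ is stationary, and $h$ is invariant by \eqref{energy}. By Lemma \ref{FZ}, the last integral is unchanged when $\psi$ is replaced by $\bE(\psi\mid W)$. Now take $f=\chi_A$ and let $C$ vary.
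\end{proof}

\subsection{Limits of the cocycle}

Let $\Theta$ be the set of measurable families $\theta=(\theta_z)_{z\in Z}$ of probability measures on $K$, modulo null sets. It is a compact metrizable subset of the dual of $L^1(Z;C(K))$ with the weak*-topology, and $K$ acts on it continuously by left translation. The map $g\mapsto\theta^g=(\delta_{\rho(g,z)})_z$ extends to a continuous map $x\mapsto\theta^x$ on $\beta G$.

Let $\xi\in L^\infty(Z)$, and let $\Psi\in L^1(Z;C(K))$ be bounded. We claim that the continuous extension to $\beta G$ of
\[
J(g)=\int_Z\xi(z)\,\Psi(gz,\rho(g,z))\,dm(z)
\]
satisfies
\begin{equation}\label{limit}
J(x)=\int_Z\xi(z)\int_K\Psi(\pi x,u)\,d\theta^x_z(u)\,dm(z)\quad\text{for $\eta$-almost every $x$}.
\end{equation}
If $\Psi(z,u)=\phi(z)\zeta(u)$ with $\phi$ bounded and $\zeta\in C(K)$, this holds because \eqref{variance} lets us replace $\phi(gz)$ by $P\phi(g)$. The general case follows by density, since both sides have $L^1(\eta)$-norm at most $\|\xi\|_\infty\|\Psi\|_{L^1(Z;C(K))}$.

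\begin{lemma}\label{law}
There is $\kappa\in\Theta$ such that the law of $(\pi x,\theta^x)$ under $\eta$ equals the law of $(z,k\kappa)$ under $m_W$.
\end{lemma}

\begin{proof}
Apply \eqref{limit} to $\Psi(z,u)=\zeta(\rho(t,z)u)$, for countably many $\xi$ and $\zeta$ which separate the points of $\Theta$. The cocycle identity gives $\theta^{tx}=\rho(t,\pi x)\theta^x$ almost everywhere, for all $t\in G$. By Lemma \ref{boundary}, $\eta$ is ergodic. As $K\backslash\Theta$ is compact and metrizable, almost all $\theta^x$ lie in a single orbit $K\kappa\cong K/H$.

Lift the law of $(\pi x,\theta^x)$ to a right $H$-invariant measure $\tau$ on $W$. Then $\tau$ is stationary and projects to $m$. Its right convolution with any continuous probability density on $K$ is stationary and has bounded density with respect to $m_W$, so it equals $m_W$. Using an approximate identity, we get $\tau=m_W$.
\end{proof}

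\subsection{Conclusion of the proof}

By Lemma \ref{law} and the Radon--Nikodym theorem, there is $a:W\to[0,1]$ such that
\begin{equation}\label{defa}
\int_A\Phi(\pi x,\theta^x)\,d\eta(x)=\int_Wa(z,k)\,\Phi(z,k\kappa)\,dm_W(z,k)
\end{equation}
for all bounded Borel functions $\Phi$. This gives (i).

Let $b\in L^\infty(W)$ and $\zeta\in C(K)$, and put $\Psi(z,u)=\int b(z,uk)\zeta(k)\,dm_K(k)$. The integral of $Q_Ab$ against $\xi\otimes\zeta$ is $\int_AJ\,d\eta$. Evaluating it by \eqref{limit} and \eqref{defa}, we obtain
\begin{equation}\label{formula}
Q_Ab(z,k)=\int_K(a\star b)(uk)\,d\kappa_z(u)\quad\text{almost everywhere}.
\end{equation}
Choose a measurable map $c:Z\to K$ with $c(z)\in\supp\kappa_z$. Let $b\ge0$. Since $a\star b$ is continuous, \eqref{formula} shows that $Q_Ab(z,k)>0$ for almost every $(z,k)$ with $(a\star b)(c(z)k)>0$.

We now take $(z,c(z)k)$ as new coordinates on $W$. This preserves $m_W$ and commutes with right translations, so it affects neither (i) nor the operation $\star$. In the new coordinates, (ii) follows from Lemma \ref{char} and \eqref{support}. It remains to prove (iii) for the new cocycle, which is $c(gz)\rho(g,z)c(z)^{-1}$.

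After shrinking $E$, we may assume that $c$ stays within $\gamma/2$ of a constant $c_0$ on $E$. Let $V$ be the open ball of radius $\gamma/2$ around $c_0^{-1}k$, and let $\zeta\in C(K)$ be positive on $V$ and zero elsewhere. By Lemmas \ref{boundary} and \ref{law}, there is $x\in\beta G$ with $P\chi_E(x)=1$ and $\theta^x=k'\kappa$ for some $k'\in V$. As $h\in G$ tends to $x$, we have $m(h^{-1}E)\to1$ and
\[
\int_{C_i}\zeta\big(\rho(h,z)c(z)^{-1}\big)\,dm(z)\longrightarrow\int_{C_i}\int_K\zeta\big(k'uc(z)^{-1}\big)\,d\kappa_z(u)\,dm(z).
\]
These limits are positive because $c(z)\in\supp\kappa_z$. So for some $h$, each $C_i$ has a non-null subset on which $hz\in E$ and $\rho(h,z)c(z)^{-1}\in V$. There, $c(hz)\rho(h,z)c(z)^{-1}$ is within $\gamma$ of $k$. \qed

\section{Proof of Theorem \ref{threshold}}

\subsection{At and above the threshold}

Choose $\eta,\lambda\in\cS_r$ with $\eta(A^{-1})\ge\alpha$ and $\lambda(B)\ge\beta$. The function $h(g)=\lambda(g^{-1}B)$ is harmonic, takes values in $[0,1]$, and has $\eta(h)=\lambda(B)$. If $\int_{A^{-1}}h\,d\eta>0$, then Theorem \ref{overlap} applies.

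Otherwise $h\le1-\chi_{A^{-1}}$ almost everywhere on $(\beta G,\eta)$, and $\alpha+\beta\ge1$ forces equality. As noted in Section \ref{sec:two}, $h$ is right-invariant almost everywhere. Hence $\eta(\bigcap_{l\in L}A^{-1}l)=\eta(A^{-1})>0$ for every non-empty $L$. It follows that $A$ is thick, and therefore so is $AB$.

\subsection{Below the threshold}

Call $C\subset\bF_r$ \emph{sparse} if every reduced word has an extension which is not a prefix of any element of $C$. Equivalently, the accumulation points of $C$ form a nowhere dense subset of the boundary $\partial\bF_r$. So $FC$ is sparse whenever $C$ is. A thick set is not sparse: given a word $w$, it contains, for some $g$, the elements $wtg$ for all letters $t$, and at least one of these products has no cancellation. Thus sparse sets are not piecewise syndetic.

Choose $\eps>0$, an integer $n$, and disjoint sets $U,V$ of words of length $n$ with $\sigma_n(U)>\alpha+\eps$ and $\sigma_n(V)>\beta+\eps$. Enumerate the reduced words, and extend the $i$-th one to a word $w_i$ which is so long that $\sum_i\sigma_{|w_i|}(\{w_i\})<\eps$. The set $T$ of words having no $w_i$ as a prefix is sparse, and $\sigma_k(T)>1-\eps$ for all $k$. Put
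\[
A=\{g\in T:g^{-1}\text{ has a prefix in }U\},\qquad B=\{g\in T:g\text{ has a prefix in }V\}.
\]
Then $\sigma_k(A)>\alpha$ and $\sigma_k(B)>\beta$ for all $k\ge n$.

Let $a\in A$ and $b\in B$. Since $U$ and $V$ are disjoint, fewer than $n$ letters of $a$ cancel in $ab$. If $w_i$ is a prefix of $ab$, then $|a|<|w_i|+n$, because $w_i$ is not a prefix of $a$. The elements of $AB$ with prefix $w_i$ therefore lie in finitely many left translates of the sparse set $B$. So some extension of $w_i$ is not a prefix of any element of $AB$, and $AB$ is sparse. \qed

\section{Proof of Theorem \ref{liouville}}

If $(G,p)$ is Liouville, then $\cF_p=\cL_p$ and $\lambda(g^{-1}B)$ is constant, so Theorem \ref{overlap} applies.

Suppose now that $(G,p)$ is not Liouville. We use the contraction argument of \cite[Sections 6 and 7]{Bj}. The topological assumptions made there are replaced by a direct construction in $Z$. By (P1) and non-singularity,
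\begin{equation}\label{contract}
\inf_gm(LgE)=0\quad\text{for every $L$ and every $E\subset Z$ with $m(E)<1$}.
\end{equation}
Let $(L_n)$ be an increasing exhaustion of $G$ by finite symmetric sets containing $e$.

Since $Z$ is ergodic and not a point, some $t\in G$ acts non-trivially on it, so some non-null set is disjoint from its image under $t$. Its complement $S$ satisfies $m(S)<1$ and $S\cup tS=Z$. Thus $S_z$ is syndetic for every $z$. By \eqref{contract} there are $g_n$ such that $T=\bigcup_nL_ng_nS$ has $m(T)<1$. Put $D=Z\setminus T$. If $F\subset L_n$, then $FD_z$ misses the syndetic set $g_nS_z$, so it is not thick. Hence no $D_z$ is piecewise syndetic.

Next choose $h_n$ with $m(L_n^2h_nT)<2^{-n}\eps$ for $n\ge1$, and put
\[
A=\bigcup_nL_nh_n,\qquad C=Z\setminus\bigcup_nL_n^2h_nT.
\]
Then $A$ is thick, $m(C)>1-\eps$ and $C\subset h_1D$. If $F\subset L_n$, then $h_n^{-1}L_nFC\subset D$. Only finitely many $n$ remain, so $A^{-1}FC\subset F'D$ for some finite $F'$. Consequently $A^{-1}FC_z$ is not piecewise syndetic, for any $F$ and $z$.

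By \eqref{pointwise}, $p_n(C_z)\to m(C)$ for almost every $z$. By \eqref{contract} applied to $Z\setminus C$ (we may assume $\eps<1$), we have $\sup_gm\{z:gL\subset C_z\}=1$ for each $L$. So $C_z$ is left thick for almost every $z$. Take $B=C_z$ for a typical $z$. \qed

\appendix
\section{Proof of Theorem \ref{nolower}}

Let $a,b,c$ be free generators of $G=\bF_3$, and let $p=\sigma_1$. The Poisson boundary $Z$ is the space of infinite reduced words $z=z_1z_2\cdots$ with the uniform measure \cite{Fu71}. The mean ergodic theorem for the adjoint of $M$ provides an increasing sequence $(N_n)$ such that $p_{N_n}*(c^{2n}m)\to m$ in total variation. Let $\eta$ be a cluster point of $p_{N_n}*\delta_{c^{2n}}$. It is stationary and $\eta(P\phi)=m(\phi)$ for all $\phi$, so $\eta\in\cF_p$.

\subsection{A cocycle which vanishes near a point}

Let $U$ be the set of $z$ such that, for some $j\ge1$, the $2j+N_j$ letters after position $j$ all equal $a$. This set is open and contains the orbit of $a^\infty=aaa\cdots$. Define $\varphi:Z\to\bZ/2\bZ$ to be $1$ if $z_1=b^{\pm1}$ and $z\notin U$, and $0$ otherwise. As $\sum_j5^{-2j}<1$, it is not almost everywhere zero.

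There is a unique cocycle $\rho:G\times Z\to\bZ/2\bZ$ such that $\rho(t,z)=\varphi(tz)$ whenever $t$ is a letter and $z_1\ne t^{-1}$. It satisfies $\rho(c,\cdot)=0$. For each $f\in G$, the function $\rho(f,\cdot)$ is a finite sum of translates of $\varphi$, so it vanishes near $a^\infty$.

Consider the words $g=vc^{2n}$, where $n\ge1$, $|v|<N_n$, and $v$ does not end in $c^{\pm1}$. They form a set of $\eta$-measure at least $2/3$. So for some $i\in\bZ/2\bZ$, those with $\rho(v,c^\infty)=i$ form a set $A$ with $\eta(A)>0$. We write $n=n(g)$; each value of $n$ occurs only finitely often in $A$.

Let $Z_R$ be the set of $z$ such that for no $j\ge0$ do the $j+R$ letters after position $j$ all equal $a$. It is closed and disjoint from $Ga^\infty$. Also $m(Z_R)<1$, and $m(Z_R)\to1$ as $R\to\infty$.

\begin{lemma}\label{const}
Let $g\in A$ with $n=n(g)\ge R$. If $z$ does not begin with $c^{-n}$ and $gz\in Z_R$, then $\rho(g,z)=i$.
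\end{lemma}

\begin{proof}
Write $g=vc^{2n}$. The word $z'=c^{2n}z$ begins with $c^n$, and $\rho(g,z)=\rho(v,z')$ is the sum of $\varphi(v'z')$ over the non-empty suffixes $v'$ of $v$. It suffices to show that $v'z'\in U$ if and only if $v'c^\infty\in U$. A block of letters $a$ witnessing either statement lies inside $v'$, and then it witnesses both, or else it follows a position $j\ge n$ in $v'z'$. In the second case, it follows a position $j'<j+N_n$ in $gz$ and has length $2j+N_j\ge j'+R$. This contradicts $gz\in Z_R$.
\end{proof}

The skew product $W=Z\times_\rho\bZ/2\bZ$ is ergodic. Otherwise $\rho(g,z)=\theta(gz)-\theta(z)$ modulo $2$ for some measurable $\theta:Z\to\{0,1\}$. Take $R$ with $m(Z_R)>1-\eta(A)$. By Lemma \ref{boundary}, the closure of $A$ in $\beta G$ contains a point $x$ with $P\chi_{Z_R}(x)=1$ and $P\theta(x)\in\{0,1\}$. Since $m(Z_R)<1$, we have $x\notin G$. As $g\in A$ tends to $x$, we have $n(g)\to\infty$, and $\theta\circ g$ tends to a constant in measure. So does $\rho(g,\cdot)$, by Lemma \ref{const}. Hence $\theta$ is constant and $\varphi=0$ almost everywhere, a contradiction.

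Put $W_R=Z_R\times\{0\}$. We claim that $FA^{-1}W_R$ is never conull. Let $n_0\ge R$ exceed the lengths of all elements of $F$. For $z$ sufficiently close to $a^\infty$ and all $f\in F$,
\begin{itemize}
\item $\rho(f^{-1},z)=0$, and $f^{-1}z$ does not begin with $c^{-n_0}$;
\item $gf^{-1}z\notin Z_R$ for the finitely many $g\in A$ with $n(g)<n_0$.
\end{itemize}
By Lemma \ref{const}, the points $(z,i+1)$ with such $z$ lie outside $FA^{-1}W_R$. This proves the claim. By ergodicity, $\bigcap_ggFA^{-1}W_R$ is null.

Given $s\in G$, choose $R$ with $m(s^{-1}Z_R)>1/2$, and put $B^s=(s^{-1}W_R)_w$ for a typical $w\in W$. By \eqref{pointwise}, for every $F$,
\begin{equation}\label{Bs}
\lim_jp_j(B^s)>\frac14\qquad\text{and}\qquad\inf_L\lim_jp_j\Big(\bigcap_{l\in L}lFA^{-1}sB^s\Big)=0.
\end{equation}

\subsection{Gluing the sets $B^s$}

Let $(s_j)$ list each element of $G$ infinitely often, and let $G_j$ be the ball of radius $j$. Choose powers $t_j$ of $a$ which grow so fast that
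\[
A\cap G_{2j}\,(t_jt_{j'}^{-1})^{\pm1}\,G_{2j}=\emptyset\quad\text{for all $j'<j$}.
\]
This is possible because the words in these products are long and end with at most $2j$ letters $c$. Put $B=\bigcup_j(B^{s_j}\cap G_j)t_j$.

Fix $s,F,L$, and let $j$ be so large that $\{s\}\cup LF\subset G_j$. Suppose that $x\in G_j$, $l\in L$ and $xt_j\in lFA^{-1}sB$. Then $sx't_{j'}t_j^{-1}x^{-1}lf\in A$ for some $f\in F$, some $j'$ and some $x'\in B^{s_{j'}}\cap G_{j'}$. This forces $j'=j$, and hence $x\in lFA^{-1}sB^{s_j}$.

Let $\lambda_s\in\cL_p$ be a cluster point of $p_j*\delta_{t_j}$ along the indices with $s_j=s$. Since $p_j$ is supported on $G_j$, it follows from \eqref{Bs} that $\lambda_s(B)\ge1/4$ and $\inf_L\lambda_s(\bigcap_{l\in L}lFA^{-1}sB)=0$ for every $F$. We take for $\cC$ the weak*-closure of $\{\lambda_s:s\in G\}$. \qed

\end{document}
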